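\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\dra}{\dashrightarrow}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\subjclass[2020]{Primary 14J28; Secondary 14E05, 14E20, 14J50.}
\keywords{K3 surfaces, Kummer surfaces, isogenies, symplectic automorphisms, monodromy groups.}

\title[Isogenies of K3 surfaces]{Isogenies of K3 surfaces with large symmetric monodromy}
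\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical dominant rational maps between K3 surfaces come from finite symplectic group actions or from genus one fibrations. We prove that these maps, together with all maps of degree below any given bound, do not generate all dominant rational maps between K3 surfaces, even if inverses are allowed. More precisely, from the Bolza curve we construct two K3 surfaces and, for each odd $n\geq 5$, a map of degree $2n^2$ between them which has full symmetric monodromy and cannot be obtained from classical maps and maps of smaller degree.

We also construct a non-classical map of every prime degree $p\geq 5$, and a 4-dimensional family of maps of degree six between quartic surfaces whose very general member cannot be obtained from classical maps.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{isogeny} between complex projective K3 surfaces is a dominant rational map; the terminology is due to Inose. Two sources of isogenies are well understood. The first is a finite group $G$ acting symplectically on a K3 or Abelian surface $S$, which gives the maps $S/H\to S/G$ for subgroups $H\subset G$. The second is a genus one fibration, which gives fiberwise multiplications, fiberwise isogenies, maps to the Jacobian fibration and certain base changes. We call the isogenies of these two kinds \emph{classical}. It is natural to ask whether they account for all isogenies, at least up to a list of exceptions of bounded degree. The purpose of this paper is to show that they do not.

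Classical isogenies have a long history. The symplectic quotients were classified by Nikulin, Fujiki and Xiao \cite{N1,F,X}. They underlie the Shioda--Inose structures \cite{SI,Mo}, and the work of Garbagnati and Sarti \cite{GS}, who extend the quotient of a Kummer surface by $(\Z/2\Z)^4$ to 4-dimensional families. Compositions of classical isogenies are used in \cite{I2,N2,Ma,CG} to relate K3 surfaces with prescribed transcendental lattices. Restrictions on arbitrary isogenies are studied in \cite{BSV}, and for general K3 surfaces in \cite{De,Ch,KK}. Triple covers, including non-Galois ones, are studied in \cite{GP}.

Sections \ref{sec:general} and \ref{sec:classical} provide the tools for recognizing non-classical maps. An isogeny is classical exactly when its Galois closure is not of general type (Proposition \ref{prop:kodaira}). Except in two cases of complex multiplication, the monodromy group of a classical isogeny involves no large alternating group (Proposition \ref{prop:bound}). This last property survives composition, passage to a factor and the use of inverses. It therefore holds for all the isogenies \emph{generated} by classical ones, in the broad sense of Definition \ref{def:generated}.

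Our main result is Theorem \ref{thm:main}. Let $C$ be the genus two curve $y^2=x^5-x$, on which the quaternion group $Q$ of order eight acts. Both $(C\times C)/Q$ and $J(C)/Q$ are birational to K3 surfaces, and the second is a symplectic quotient of the Kummer surface of $J(C)$. For odd $n$ the map $(p,q)\mapsto np+q$ induces an isogeny $f_n$ between them, and we prove:

\smallskip
\emph{For every odd $n\geq 5$ the isogeny $f_n$ has degree $2n^2$ and monodromy group $\Sym_{2n^2}$. It is not generated by the classical isogenies together with all the isogenies of degree less than $2n^2$.}
\smallskip

\noindent Thus infinitely many independent new generators are needed, already for maps between two fixed surfaces. The same holds for the rational self-maps of certain K3 surfaces (Corollary \ref{cor:self}).

The last two sections show that the phenomenon is not confined to these degrees or to rigid surfaces. In Section \ref{sec:prime} we use Thurston's flat cone spheres \cite{T} to construct a non-classical isogeny of every prime degree $p\geq 5$ onto one fixed K3 surface (Theorem \ref{thm:prime}). In Section \ref{sec:family} we restrict Coble's map of degree six \cite{Co} to the hyperplane sections of the Burkhardt quartic. We obtain a 4-dimensional family of isogenies in Picard number 16 which are not generated by classical ones (Theorem \ref{thm:family}). It is the level three counterpart of the $(\Z/2\Z)^4$-quotients onto sections of the Igusa quartic in \cite[Section 10.1]{GS}.

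Our examples of unbounded degree all have Picard number 20. We do not know whether such examples exist in smaller Picard number.

\section{Generalities on isogenies}\label{sec:general}

\subsection{The Galois closure}
All surfaces are complex and projective. Let $f:X\dra Y$ be a dominant rational map of surfaces of degree $d$. Its \emph{monodromy group} $\Mon(f)\subset\Sym_d$ is the Galois group of the Galois closure of $\C(X)/\C(Y)$. We denote by $W_f$ a smooth surface whose function field is this Galois closure.

For a K3 or Abelian surface $Y$, let $T_Y$ be the transcendental lattice, $\rho(Y)$ the Picard number, and $E(Y)$ the field of Hodge endomorphisms of $T_Y\otimes\Q$. We embed $E(Y)$ in $\C$ by its action on $H^{2,0}(Y)$. A dominant rational map between such surfaces induces an isomorphism of rational Hodge structures on the transcendental parts (see \cite{I1} or \cite[Section 2.4]{BSV}). In particular isogenies preserve $\rho$ and $E$.

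\begin{rem}\label{rem:basic}
We will use two elementary facts.

1) If an isogeny factors as $X\dra Z\dra Y$ with $Z$ a smooth surface, then $\kappa(Z)=0$, $p_g(Z)=1$ and $q(Z)=0$. Hence $Z$ is birational to a K3 surface.

2) A rational map from a K3 surface to a curve, whose general fiber is irreducible of geometric genus one, is a morphism. Indeed, on a resolution of the map a general fiber has intersection zero with the canonical divisor. That divisor is effective and its support is the whole exceptional locus, so all the exceptional curves are contained in fibers.
\end{rem}

\begin{lemma}\label{lem:transp}
Let $\varphi:Z\to V$ be a surjective morphism of degree $d$ between smooth surfaces, surjective on fundamental groups. Assume that the ramification divisor is reduced and that its components map birationally onto pairwise distinct curves. Then $\Mon(\varphi)=\Sym_d$.
\end{lemma}

\begin{proof}
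A contracted curve would lie in the ramification divisor, so $\varphi$ is finite. Over a general point of a branch curve there is a single ramification point, of index two. Hence the meridians of the branch curves act as transpositions. Let $N\subset \Mon(\varphi)$ be the normal subgroup that they generate. The orbits of $N$ are the sheets of an intermediate cover of $V$ which is unramified in codimension one. This cover is \'etale by purity, and then trivial by the hypothesis on fundamental groups. So $N$ is transitive and generated by transpositions, which gives $N=\Sym_d$.
\end{proof}

\subsection{Classical isogenies}

\begin{defi}
An isogeny $f:X\dra Y$ is of \emph{quotient type} if it is birationally equivalent to $S/H\to S/G$, where $S$ is a K3 or Abelian surface, $G$ is a finite group of automorphisms of $S$ preserving the holomorphic 2-form, and $H\subset G$ is a subgroup.

It is of \emph{elliptic type} if there are genus one fibrations $\pi_X:X\to\PP^1$ and $\pi_Y:Y\to\PP^1$, possibly without section, and a map $g:\PP^1\to\PP^1$ such that $\pi_Y\circ f=g\circ\pi_X$.

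It is \emph{classical} if it is of one of these two types.
\end{defi}

For example, the maps between Kummer surfaces induced by isogenies of Abelian surfaces are of quotient type, with $G$ generated by $-1$ and by translations.

\begin{prop}\label{prop:kodaira}
An isogeny $f$ is classical if and only if $W_f$ is not of general type.
\end{prop}

\begin{proof}
If $f$ is of quotient type, then $S$ dominates $W_f$. If $f$ is of elliptic type, the preimage in $X$ of a general fiber $F$ of $\pi_Y$ consists of unramified covers of $F$. Since $W_f$ is birational to a component of a fiber power of $X$ over $Y$, it is covered by curves of genus one. In both cases $W_f$ is not of general type.

Conversely, $p_g(W_f)>0$, so we may take $W_f$ minimal, with $G=\Mon(f)$ acting by automorphisms. The surfaces $Y$ and $X$ are birational to $W_f/G$ and $W_f/H$ for a subgroup $H$, and $G$ preserves the pull-back of the 2-form of $Y$. If $\kappa(W_f)=0$, then $W_f$ is a K3 or Abelian surface and $f$ is of quotient type. If $\kappa(W_f)=1$, the pluricanonical fibration $W_f\to B$ is $G$-equivariant. It induces compatible maps $X\dra B/H$ and $Y\dra B/G$ whose general fibers are images of genus one curves. They have geometric genus one, because K3 surfaces are not uniruled. By Remark \ref{rem:basic}, $f$ is of elliptic type.
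\end{proof}

\subsection{Isogenies generated by a class}

\begin{defi}\label{def:generated}
Let $\mathcal{C}$ be a class of isogenies. An isogeny $f:X\dra Y$ is \emph{generated by} $\mathcal{C}$ if an algebraic closure of $\C(X)$ contains function fields of K3 surfaces
$$K_0=f^*\C(Y),\quad K_1,\quad \ldots,\quad K_r$$
with the following properties:
\begin{itemize}
\item for each $k$, one of $K_{k-1}$, $K_k$ contains the other, and the inclusion is induced by an isogeny in $\mathcal{C}$;
\item $\C(X)$ is contained in the compositum $K_0K_1\cdots K_r$.
\end{itemize}
\end{defi}

Compositions of members of $\mathcal{C}$ are generated by $\mathcal{C}$, as one sees by taking an increasing chain of fields. Decreasing steps correspond to the use of inverses. For instance, $f$ is generated by $\mathcal{C}$ whenever there are isogenies $f'$, $f''$ such that both $f'$ and $f'\circ f\circ f''$ are compositions of members of $\mathcal{C}$.

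A finite group \emph{involves} the alternating group $\Alt_m$ if $\Alt_m$ is a quotient of one of its subgroups.

\begin{lemma}\label{lem:generated}
Let $m\geq 5$ and let $f:X\dra Y$ be generated by $\mathcal{C}$. If $\Mon(f)$ involves $\Alt_m$, then $\mathcal{C}$ contains an isogeny $f':X'\dra Y'$ such that $\Mon(f')$ involves $\Alt_m$, $\rho(Y')=\rho(Y)$ and $E(Y')=E(Y)$.
\end{lemma}

\begin{proof}
Call a finite field extension \emph{small} if the group of its Galois closure does not involve $\Alt_m$. Since $\Alt_m$ is simple, the class of groups not involving it is closed under subgroups, quotients and extensions. Hence subextensions and base changes of small extensions are small. So are towers, because the group of a tower embeds in the wreath product of the groups of its steps.

Put $L_k=K_0\cdots K_k$. Either $L_k=L_{k-1}$, or $L_k/L_{k-1}$ is a base change of the extension $K_k/K_{k-1}$. If all the extensions in the chain were small, then $L_r/K_0$ and $\C(X)/K_0$ would be small. Thus one of them is not. Finally, $\rho$ and $E$ are constant along the chain.
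\end{proof}

\section{The monodromy of classical isogenies}\label{sec:classical}

\subsection{Base changes of genus one fibrations}
A genus one fibration on a K3 surface $Y$ has no multiple fibers. Its Jacobian fibration $J(Y)$ is a K3 surface with the same fiber types, and a multisection gives an isogeny $Y\dra J(Y)$, see \cite[Chapter 11]{Huy}. For $b\in\PP^1$ let $e_b$ be the Euler number of the fiber over $b$, let $n_b\geq 0$ be the order of the pole of the $j$-function at $b$, and put $\theta_b=1-(e_b-n_b)/12$:
$$
\begin{array}{|c|c|c|c|c|c|c|c|c|}
\hline
\mbox{fiber}&I_n&II&III&IV&I_n^*&IV^*&III^*&II^*\\
\hline
\theta_b&1&5/6&3/4&2/3&1/2&1/3&1/4&1/6\\
\hline
\end{array}
$$
If $\delta$ is the degree of the $j$-function, the equality $e(Y)=24$ reads
\begin{equation}\label{eq:euler}
\sum_b(1-\theta_b)=2-\delta/12.
\end{equation}

\begin{lemma}\label{lem:basechange}
Let $g:\PP^1\to\PP^1$ have degree $m$, and assume that the base change of $Y$ by $g$ is birational to a K3 surface. Then $m\delta\leq 24$, and the ramification indices of $g$ over $b$ are at most $1/\theta_b$.
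\end{lemma}

\begin{proof}
Let $\theta'_c$ be the invariants of the new fibration. By \eqref{eq:euler} we have $\sum_c(1-\theta'_c)=2-m\delta/12$, so $m\delta\leq 24$.

Let $r_c$ be the ramification index of $g$ at $c$. The Euler number of a fiber is the valuation of the minimal discriminant, so under base change it is multiplied by $r_c$ modulo 12. Therefore $\theta'_c\equiv r_c\theta_{g(c)}$ modulo $\Z$. As $0<\theta'_c\leq 1$, this gives $\theta'_c\leq r_c\theta_{g(c)}$. On the other hand, the Riemann--Hurwitz formula gives
$$\sum_c(1-r_c\theta_{g(c)})=\sum_c(1-r_c)+m\sum_b(1-\theta_b)=2-m\delta/12.$$
Hence $r_c\theta_{g(c)}=\theta'_c\leq 1$ for all $c$.
\end{proof}

\subsection{Alternating groups in the monodromy}

\begin{prop}\label{prop:bound}
Let $f:X\dra Y$ be a classical isogeny.
\begin{itemize}
\item[1)] If $E(Y)$ contains neither $\sqrt{-1}$ nor $\sqrt{-3}$, then $\Mon(f)$ does not involve $\Alt_{25}$.
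\item[2)] If $\rho(Y)\leq 16$, then $\Mon(f)$ does not involve $\Alt_6$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Quotient type.} Here $\Mon(f)$ is a quotient of $G$. If $S$ is Abelian, the translations form an abelian normal subgroup of $G$, with quotient a finite subgroup of $SL_2(\C)$. So $G$ does not involve $\Alt_6$. Suppose that $S$ is a K3 surface. By \cite{N1}, a symplectic automorphism of prime order has order at most 7, and order 5 forces $\rho(S)\geq 17$. Hence $G$ does not involve $\Alt_{11}$, and in case 2) it does not involve $\Alt_5$.

\emph{Elliptic type.} Factor $f$ as $X\dra Z\dra Y$, where $Z$ is the base change of $Y$ by $g$. By Remark \ref{rem:basic}, $Z$ is birational to a K3 surface. As in the proof of Lemma \ref{lem:generated}, it is enough to treat the two factors separately.

The map $X\dra Z$ is an unramified cover of genus one curves over $\C(\PP^1)$. Over the algebraic closure of this field it is Galois, with an abelian group $T$ generated by two elements. So $T$ is a regular normal subgroup of the monodromy group, which is therefore contained in $T\rtimes\Aut(T)$. The group $\Aut(T)$ has a solvable normal subgroup whose quotient embeds in a product of groups $GL_2(\F_\ell)$, with $\ell$ prime. By Dickson's classification \cite{Di}, a non-abelian simple subquotient of $GL_2(\F_\ell)$ is $\Alt_5$ or $PSL_2(\F_\ell)$. Thus $\Alt_6$ is not involved.

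The monodromy group of $Z\dra Y$ is that of $g$. By Lemma \ref{lem:basechange}, $g$ is branched only at fibers of type $I_n^*$, $IV^*$, $III^*$, $II^*$, and its local monodromy at a fiber $I_n^*$ has order at most two.

Consider case 1). If $\delta>0$, then $\deg g\leq 24$ and we are done. If $j$ is constant, it is different from $0$ and $1728$. Otherwise $J(Y)$ would have an automorphism multiplying the 2-form by a primitive third or fourth root of unity, and this root would lie in $E(J(Y))=E(Y)$. So the singular fibers are four fibers of type $I_0^*$. The monodromy group of $g$ is then a quotient of
$$\langle s_1,\ldots,s_4\mid s_1^2=\cdots=s_4^2=s_1s_2s_3s_4=1\rangle\simeq\Z^2\rtimes\Z/2\Z,$$
hence it is solvable.

Consider case 2). The sum over all fibers of the number of components minus one is at most $\rho(Y)-2\leq 14$. A fiber $I_n^*$ contributes at least 4, and a fiber $IV^*$, $III^*$ or $II^*$ at least 6. So either $g$ has at most two branch points, or it has three and two of them are at fibers of type $I_n^*$. The monodromy group of $g$ is then cyclic or generated by two involutions, hence solvable.
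\end{proof}

\section{Isogenies from the Bolza curve}\label{sec:bolza}

\subsection{The curve and its Jacobian}
Let $C$ be the genus two curve $y^2=x^5-x$, with hyperelliptic involution $\iota$. A basis of its holomorphic 1-forms is $\alpha=dx/y$, $\beta=x\,dx/y$. The automorphisms
$$\gamma_1(x,y)=(-x,iy),\qquad \gamma_2(x,y)=(1/x,iy/x^3)$$
satisfy $\gamma_1^2=\gamma_2^2=\iota$ and
$$\gamma_1^*(\alpha,\beta)=(i\alpha,-i\beta),\qquad \gamma_2^*(\alpha,\beta)=(i\beta,i\alpha).$$
They generate a quaternion group $Q$ of order eight, which acts faithfully and with determinant one on $H^0(C,K_C)$.

Let $A=\Pic^0(C)$. We fix a Weierstrass point $w_0$, put $u(p)=[p-w_0]$, and identify the 1-forms on $A$ with those on $C$ by means of $u$. The group $Q$ acts on $A$ preserving $\alpha\wedge\beta$, and $\iota$ acts as $-1$. Thus $A/Q$ has only rational double points, and its minimal resolution $Y$ is a K3 surface (cf.\ \cite{F}). It is birational to the quotient of the Kummer surface of $A$ by the symplectic group $Q/\langle\iota\rangle\simeq(\Z/2\Z)^2$.

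\begin{lemma}\label{lem:field}
We have $\rho(Y)=20$ and $E(Y)=\Q(\sqrt{-2})$.
\end{lemma}

\begin{proof}
Let $\zeta=e^{2\pi i/8}$ and $\tau(x,y)=(ix,\zeta y)$. Then $\tau^*\alpha=\zeta\alpha$ and $\tau^*\beta=\zeta^3\beta$. So the endomorphism $\tau+\tau^3$ of $A$ acts on the tangent space as the scalar $\zeta+\zeta^3=\sqrt{-2}$. It follows that $A$ is isogenous to the square of the elliptic curve $\C/\Z[\sqrt{-2}]$. Hence $T_A$ has rank two and $E(A)=\Q(\sqrt{-2})$. The same holds for $Y$, which is dominated by $A$.
\end{proof}

\subsection{The quotient of $C\times C$}
Let $Q$ act diagonally on $C\times C$. We use the indices $1,2$ for pull-backs from the two factors. The 2-form
$$\Omega=\alpha_1\wedge\beta_2+\alpha_2\wedge\beta_1=(x_2-x_1)\frac{dx_1\wedge dx_2}{y_1y_2}$$
is $Q$-invariant, since $Q$ acts with determinant one. Its divisor is the pull-back of the diagonal of $\PP^1\times\PP^1$ under the canonical maps of the two factors. This divisor is $\Delta+\Delta'$, where $\Delta$ is the diagonal and $\Delta'$ is the graph of $\iota$. Both curves have self-intersection $-2$. They meet transversally at the six points $(w,w)$, with $w$ a Weierstrass point.

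\begin{prop}\label{prop:X}
The surface $(C\times C)/Q$ is birational to a K3 surface $X$.
\end{prop}

\begin{proof}
Every non-trivial subgroup of $Q$ contains $\iota$. So the points of $C\times C$ with non-trivial stabilizer are the 36 pairs $(w,w')$ of Weierstrass points. The three subgroups of order four induce the involutions $x\mapsto -x$, $1/x$, $-1/x$. They fix respectively the Weierstrass points over $\{0,\infty\}$, $\{\pm1\}$, $\{\pm i\}$. The cotangent lines at the two fixed points of an element of order four are distinct quotients of $H^0(C,K_C)$. Hence that element acts by $i$ on one of them and by $-i$ on the other.

It follows that for $w\neq w'$ the stabilizer of $(w,w')$ acts on the tangent space with determinant one. The stabilizer of $(w,w)$ is cyclic of order four and acts on the tangent space by scalars.

Let $S$ be the blow up of $C\times C$ at the six points $(w,w)$, with exceptional curves $E_w$. Along $E_w$ the stabilizer is generated by a complex reflection of order four which fixes $E_w$ pointwise. Thus $S/Q$ is smooth along the images of the $E_w$, and $S\to S/Q$ has ramification index four along these curves. The singularities of $S/Q$ are rational double points, at the images of the points $(w,w')$ with $w\neq w'$.

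On $S$ the divisor of $\Omega$ is
$$\widetilde\Delta+\widetilde\Delta'+3\sum_w E_w.$$
The strict transforms $\widetilde\Delta$ and $\widetilde\Delta'$ are disjoint and $Q$-invariant, and they have self-intersection $-2-6=-8$. By the ramification formula, $\Omega$ descends to a 2-form on $S/Q$ with divisor $D+D'$, where $D$ and $D'$ are the images of these two curves. The curves $D$ and $D'$ are disjoint, lie in the smooth locus, and are isomorphic to $C/Q\simeq\PP^1$. Their self-intersection is $-8/|Q|=-1$.

Contracting $D$ and $D'$ and resolving the rational double points, we get a smooth surface $X$ with trivial canonical bundle. Since $\iota$ acts as $-1$ on the 1-forms of $C\times C$, we have $q(X)=0$. So $X$ is a K3 surface.
\end{proof}

\subsection{The maps $f_n$}
For an odd integer $n\geq 1$ define
$$\varphi_n:C\times C\longrightarrow A,\qquad \varphi_n(p,q)=\Big[np+q-\frac{n+1}{2}K_C\Big]=n\,u(p)+u(q).$$
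The first expression shows that $\varphi_n$ is $Q$-equivariant. The second gives
\begin{equation}\label{eq:pullback}
\varphi_n^*(\alpha\wedge\beta)=(n\alpha_1+\alpha_2)\wedge(n\beta_1+\beta_2)=n\,\Omega.
\end{equation}
In particular $\varphi_n$ is surjective, and it induces an isogeny $f_n:X\dra Y$.

\begin{theorem}\label{thm:main}
Let $n\geq 3$ be odd.
\begin{itemize}
\item[1)] The isogeny $f_n:X\dra Y$ has degree $2n^2$, and $\Mon(f_n)=\Sym_{2n^2}$. In particular $f_n$ is not a composition of two maps of degree greater than one.
\item[2)] If $n\geq 5$, then $f_n$ is not generated by the class consisting of all classical isogenies and all isogenies of degree less than $2n^2$. In particular its Galois closure is of general type.
\end{itemize}
\end{theorem}

\begin{proof}
1) The map $\varphi_1$ has degree two, because the symmetric square of $C$ is birational to $A$. Integrating the form \eqref{eq:pullback} against its conjugate gives $\deg\varphi_n=n^2\deg\varphi_1=2n^2$.

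We check the hypotheses of Lemma \ref{lem:transp} for $\varphi_n$. The restriction of $\varphi_n$ to $\{p\}\times C$ is an Abel--Jacobi map, so $\varphi_n$ is surjective on fundamental groups. By \eqref{eq:pullback} the ramification divisor is the reduced curve $\Delta+\Delta'$, and on its components
$$\varphi_n(p,p)=(n+1)u(p),\qquad \varphi_n(p,\iota p)=(n-1)u(p).$$
Multiplication by an integer $k\neq 0$ maps the curve $\Theta=u(C)$ birationally onto its image. Otherwise $\Theta$ would be invariant under translation by a non-zero $k$-torsion point, which is impossible for a principal polarization. The image is therefore numerically equivalent to $k^2\Theta$. So $\Delta$ and $\Delta'$ map birationally onto curves of classes $(n+1)^2\Theta$ and $(n-1)^2\Theta$, and these curves are distinct. Hence $\Mon(\varphi_n)=\Sym_{2n^2}$.

Since $Q$ acts faithfully on $A$, the maps $f_n$ and $\varphi_n$ have the same degree, and $\C(C\times C)$ is the compositum of $\C(X)$ and $\C(A)$. In other words $\varphi_n$ is birationally the base change of $f_n$ by $A\dra Y$. Thus $\Mon(\varphi_n)\subset\Mon(f_n)$, and $\Mon(f_n)=\Sym_{2n^2}$. This group is primitive, so $\C(X)/\C(Y)$ has no proper intermediate field.

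2) Put $m=2n^2\geq 50$, and suppose that $f_n$ is generated by the given class. By Lemmas \ref{lem:generated} and \ref{lem:field}, the class contains an isogeny $f':X'\dra Y'$ such that $\Mon(f')$ involves $\Alt_m$ and $E(Y')=\Q(\sqrt{-2})$. By Proposition \ref{prop:bound}, $f'$ is not classical. So $\deg f'<m$, and $\Mon(f')$ has order at most $(m-1)!<|\Alt_m|$. This is a contradiction. The last assertion follows from Proposition \ref{prop:kodaira}.
\end{proof}

\begin{cor}\label{cor:nobound}
There is no integer $N$ such that every isogeny of K3 surfaces is generated by classical isogenies and isogenies of degree at most $N$.
\end{cor}

\begin{rem}
The map $f_1$ is the quotient by the symplectic involution of $X$ which exchanges the two factors of $C\times C$. By \eqref{eq:pullback} we have $f_n^*=nf_1^*$ on $T_Y$. So $f_n$ has the same degree and the same action on $T_Y$ as the composition of $f_1$ with multiplication by $n$ on a Jacobian fibration of $Y$. The transcendental lattice therefore cannot distinguish $f_n$ from a composition of classical isogenies.
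\end{rem}

\subsection{Rational self-maps}
Let $Z$ be a K3 surface with $\rho(Z)=20$. By \cite{SI,I2} (see also \cite{Ma}), there are isogenies in both directions between $Z$ and the Kummer surface of a product of two elliptic curves with complex multiplication by $E(Z)$. Two such products with the same field are isogenous. Hence any two K3 surfaces of Picard number 20 with the same field $E$ dominate each other.

\begin{cor}\label{cor:self}
Let $Z$ be a K3 surface of Picard number 20 such that the discriminant of $T_Z$ is twice a square. For every $N$ there is a dominant rational map $Z\dra Z$ which is not generated by classical isogenies and isogenies of degree at most $N$.
\end{cor}

\begin{proof}
The hypothesis means that $E(Z)=\Q(\sqrt{-2})$. Choose isogenies $Z\dra X$ and $Y\dra Z$, and compose them with $f_n$, where $n\geq 5$ and $2n^2>N$. The monodromy group of the composition has $\Mon(f_n)$ as a subquotient, so it involves $\Alt_{2n^2}$. We conclude as in the proof of Theorem \ref{thm:main}.
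\end{proof}

\section{Isogenies of prime degree}\label{sec:prime}

\subsection{Two pencils of genus two curves}
For a non-zero rational function $h(t)$ let $S(h)$ be the surface
$$y^2=1+h(t)x^6.$$
It is fibered over the $t$-line in curves of genus two. Multiplying $h$ by a sixth power does not change this fibration up to birational equivalence. For $\lambda\neq 0,1$ we put
$$h_0(t)=t^4(t-1)^3,\qquad h_\lambda(t)=t^4(t-1)(t-\lambda)^3.$$

\begin{lemma}\label{lem:twoK3}
The surfaces $S(h_0)$ and $S(h_\lambda)$ are birational to K3 surfaces $Y_0$ and $X_\lambda$.
\end{lemma}

\begin{proof}
On $S(h_0)$ put
$$k=y^2-1,\qquad u=\frac{k^2}{t(t-1)x^2},\qquad v=\frac{k^3}{t^2(t-1)x^3}.$$
Then $u^3=k^5t$, $v^2=k^5(t-1)$ and $x=ku/(tv)$. So $S(h_0)$ is birational to
$$v^2=u^3-(y^2-1)^5.$$
This is an elliptic K3 surface over the $y$-line, with singular fibers $2II^*+IV$.

On $S(h_\lambda)$ put $c=t(t-\lambda)x^2$, $s=(t-\lambda)x$ and $w=y(c-s^2)$. Then $t=\lambda c/(c-s^2)$ and $y^2=1+c^3t(t-1)$. So $S(h_\lambda)$ is birational to
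$$w^2=s^4+as^2+b,\qquad a=\lambda c^4-2c,\quad b=c^2+\lambda(\lambda-1)c^5.$$
This is a genus one curve over $\C(c)$ with rational points at infinity. A Weierstrass form is
$$V^2=U\big(U^2-2aU+a^2-4b\big),\qquad a^2-4b=\lambda^2c^5(c^3-4).$$
The coefficients $a$ and $a^2-4b$ are sections of $\mathcal{O}_{\PP^1}(4)$ and $\mathcal{O}_{\PP^1}(8)$. The equation is minimal at every point of $\PP^1$, because the section $a$ has only simple zeros. Hence it defines a K3 surface.
\end{proof}

\subsection{Flat cone spheres}
Let $\varepsilon=e^{2\pi i/3}$.

\begin{lemma}\label{lem:norm}
For every prime $p\geq 5$ there are $z,w\in\Z[\varepsilon]$ with $p=|z|^2-2|w|^2$ and $0<2|w|<|z|$.
\end{lemma}

\begin{proof}
The norm $(\Z[\varepsilon]/p)^\times\to\F_p^\times$ is surjective. So there are $r\in\Z[\varepsilon]$ and $m\in\Z$ with $pm-|r|^2=-2$. Consider the Hermitian form on $\Z[\varepsilon]^2$ with diagonal entries $p,m$ and off-diagonal entry $r$. It has determinant $-2$. It has no isotropic vector, since 2 is not a norm from $\Q(\varepsilon)$.

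Take a non-zero vector whose value $a$ has least absolute value. Complete it to a basis in which the off-diagonal entry $r'$ satisfies $|r'|^2\leq a^2/3$, and let $a'$ be the second diagonal entry. Then
$$a^2\leq|aa'|=\big||r'|^2-2\big|\leq\max(2,a^2/3).$$
So $a=\pm1$ and $r'=0$, and the form is $\pm(|z|^2-2|w|^2)$. The two signs give equivalent forms, since both represent 1. Therefore $p=|z|^2-2|w|^2$ with $z,w$ coprime, and in particular $w\neq0$.

Choose a coprime solution with $|w|$ minimal, and put $R=|z/w|$. Then $R>\sqrt2$, and $R\neq 2$ because $p$ is odd. Suppose that $R<2$. Among the six elements of norm 3 there is one, say $\nu$, whose argument differs from that of $z/w$ by at most $\pi/6$. Then
$$|z/w-\nu|^2\leq R^2-3R+3<1.$$
The map $(z,w)\mapsto(\bar\nu z-2w,\,z-\nu w)$ has determinant $-1$ and preserves $|z|^2-2|w|^2$. It produces a coprime solution with smaller $|w|$, a contradiction. Thus $R>2$.
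\end{proof}

The next proof uses the operation of splitting a cone point, from \cite{T}.

\begin{prop}\label{prop:belyi}
For every prime $p\geq5$ there are a map $g:\PP^1\to\PP^1$ of degree $p$ and constants $\lambda\neq0,1$ and $\mu\neq0$ such that
\begin{equation}\label{eq:ode}
h_0(g(t))=\big(\mu\, g'(t)\big)^6\,h_\lambda(t).
\end{equation}
The map $g$ is branched only over $0,1,\infty$. Its local monodromies at $0$ and $1$ have orders $3$ and $2$. Over $\infty$ one point has ramification index $5$, and any other point has index $2$, $3$ or $6$.
\end{prop}

\begin{proof}
Let $\Gamma$ be the group of motions of the $\xi$-plane $\C$ generated by the translations by $\Z[\varepsilon]$ and the rotation by $\pi/3$ about the origin. The quotient $\C/\Gamma$ is a flat sphere of area $1/(4\sqrt3)$, with cone angles $2\pi/3$, $\pi$, $\pi/3$. We identify it with $\PP^1$ so that these cone points are $0$, $1$, $\infty$. The differential $(d\xi)^6$ descends to the quotient, and at a point of angle $\phi$ it has order $3\phi/\pi-6$. So it is a constant multiple of $(dt)^6/h_0(t)$.

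Take $z,w$ as in Lemma \ref{lem:norm}. Let $\Gamma_z\subset\Gamma$ be generated by the same rotation and by the translations by $z\Z[\varepsilon]$. Then $\C/\Gamma_z\to\C/\Gamma$ has degree $|z|^2$. The quotient of the disc $|\xi|<|z|/2$ by the rotation embeds in $\C/\Gamma_z$, and its only cone point is the image of the origin.

This disc contains the rhombus with vertices
$$0,\qquad q_-=\frac{e^{-\pi i/6}}{\sqrt3}\,w,\qquad w,\qquad q_+=\frac{e^{\pi i/6}}{\sqrt3}\,w.$$
Its angles are $\pi/3$ at $0$ and $w$, and $2\pi/3$ at $q_\pm$. Its area is $|w|^2/(2\sqrt3)$. In $\C/\Gamma_z$ the sides $[0,q_-]$ and $[0,q_+]$ are identified. So the image of the rhombus is a closed disc, bounded by the images of $[w,q_-]$ and $[w,q_+]$.

Remove the interior of this disc, and glue the two boundary arcs by the rotation of angle $\pi/3$ about $w$. We obtain a flat sphere $\Sigma$. It has a cone point of angle $5\pi/3$ at $w$, one of angle $2\pi/3$ at $q_\pm$, and the two old cone points of angles $2\pi/3$ and $\pi$. The gluing rotation belongs to $\Gamma$, because $w\in\Z[\varepsilon]$. Hence the projection induces a continuous map $g:\Sigma\to\C/\Gamma$. Outside a finite set it is an orientation preserving local isometry, so it is holomorphic. Comparing areas gives
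$$\deg g=|z|^2-2|w|^2=p.$$

Choose the coordinate $t$ on $\Sigma$ so that the points of angle $2\pi/3$ are $0$ and $\infty$, and the point of angle $5\pi/3$ is $1$. Let $\lambda$ be the point of angle $\pi$. The pull-back of $(d\xi)^6$ has poles of orders $4,4,1,3$ at $0,\infty,1,\lambda$, and no other zeros or poles. So it is a constant multiple of $(dt)^6/h_\lambda(t)$, which is \eqref{eq:ode}.

The ramification index at a point is the ratio of its angle to the angle of its image, where ordinary points have angle $2\pi$. Thus there are no other branch points. The indices over $0$ are 3 with at most two exceptions equal to 1, and those over $1$ are 2 with at most one exception equal to 1. The point of angle $5\pi/3$ can only lie over $\infty$. The remaining assertions follow.
\end{proof}

\subsection{The isogenies}

\begin{theorem}\label{thm:prime}
Let $Y_0$ be the K3 surface $v^2=u^3-(y^2-1)^5$. For every prime $p\geq5$ there is an isogeny $f:X_\lambda\dra Y_0$ of degree $p$ whose monodromy group contains $\Alt_p$ and whose Galois closure is of general type. In particular $f$ is not a composition of classical isogenies.
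\end{theorem}

\begin{proof}
By \eqref{eq:ode}, the formula
$$(t,x,y)\longmapsto\Big(g(t),\ \frac{x}{\mu\, g'(t)},\ y\Big)$$
defines a rational map $S(h_\lambda)\dra S(h_0)$. Birationally it is the base change of $S(h_0)$ by $g$. By Lemma \ref{lem:twoK3} it gives an isogeny $f$ of degree $p$. Its monodromy group is that of $g$, and $W_f$ is birational to the base change of $S(h_0)$ by the Galois closure $B\to\PP^1$ of $g$.

Let $p\geq7$. The monodromy group is primitive, since $p$ is prime. It contains a 5-cycle, namely the sixth power of the local monodromy at $\infty$. For $p\geq11$ it contains $\Alt_p$ by Jordan's theorem: a primitive group of degree $d$ with a cycle of prime length at most $d-3$ contains $\Alt_d$ \cite[Theorem 13.9]{W}. For $p=7$ the local monodromy at $\infty$ has type $(5,2)$, so the group contains a transposition and equals $\Sym_7$.

Still for $p\geq 7$, the cover $B\to\PP^1$ has ramification indices $3$, $2$ and $e\geq10$. Since $1/3+1/2+1/e<1$, the curve $B$ has genus at least two. A surface fibered in curves of genus two over such a curve is of general type \cite[III.18]{BHPV}.

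For $p=5$ the indices are $3,2,5$, so the group is $\Alt_5$ and $B\simeq\PP^1$. The pull-back of $(dt)^6/h_0$ to $B$ has twelve simple poles and no zeros. Hence $W_f$ is birational to $S(h)$, where $h$ is a polynomial of degree 12 with simple roots. Replacing $(x,y)$ by $(1/x,y/x^3)$ gives the equation $y^2=x^6+h(t)$. This defines a hypersurface of degree 12 in $\PP(1,1,2,6)$, whose only singularities are two nodes and whose canonical sheaf is $\mathcal{O}(2)$. So $W_f$ is again of general type.

By Proposition \ref{prop:kodaira}, $f$ is not classical. Since its degree is prime, it is not a composition of classical isogenies.
\end{proof}

\begin{rem}
Unlike the maps $f_n$ with $n\geq 5$, these isogenies are generated by classical ones once inverses are allowed. The quotient of $S(h)$ by $(x,y)\mapsto(-x,-y)$ is the elliptic surface $v^2=u^3+h(t)$, and $f$ induces an isogeny of elliptic type between the two quotients. Its monodromy group contains $\Alt_p$. So the hypothesis on $E(Y)$ in Proposition \ref{prop:bound} cannot be removed, and the field $\Q(\sqrt{-2})$ plays a real role in the proof of Theorem \ref{thm:main}.
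\end{rem}

\section{A 4-dimensional family with Picard number 16}\label{sec:family}

\subsection{The Burkhardt quartic}
Consider the following five quartic forms on $\PP^3$:
$$
\begin{array}{ll}
y_0=x_0(x_1^3+x_2^3+x_3^3),\qquad&y_1=x_1(-x_0^3+x_2^3-x_3^3),\\[2pt]
y_2=x_2(-x_0^3-x_1^3+x_3^3),\qquad&y_3=x_3(-x_0^3+x_1^3-x_2^3),\\[2pt]
z=x_0x_1x_2x_3.&
\end{array}
$$
They satisfy the equation of the Burkhardt quartic
$$\mathcal{B}:\quad 27z^4-z(y_0^3+y_1^3+y_2^3+y_3^3)+y_0y_1y_2y_3=0.$$
We recall some classical facts, see \cite{Co}, \cite[Chapter 5]{Hun} and \cite[Section 3.4]{GrS}.

\begin{itemize}
\item The singular locus of $\mathcal{B}$ consists of 45 nodes, and $\mathcal{B}$ contains 40 planes. The hyperplane $z=0$ cuts out the four planes $z=y_k=0$. Each of the twelve hyperplanes $y_k=3\varepsilon^az$ cuts out the plane $z=y_k=0$ and three further planes, and this gives each of the other 36 planes once.
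\item The base scheme of the five quartics consists of 40 reduced points. These are the four coordinate points, and nine points on each coordinate plane with exactly one vanishing coordinate.
\item Let $P$ be the blow up of $\PP^3$ at these points. The induced morphism $\varphi:P\to\mathcal{B}$ maps the 40 exceptional planes isomorphically onto the 40 planes of $\mathcal{B}$. For instance, near $(1:0:0:0)$ the linear parts of $y_1,y_2,y_3$ are $-x_1,-x_2,-x_3$, and the image is the plane $z=y_0=0$.
\end{itemize}

Let $H$ be the pull-back to $P$ of a plane and let $E$ be the exceptional divisor. Then $\varphi^*\mathcal{O}(1)=4H-E$ and $(4H-E)^3=64-40=24$. So $\varphi$ has degree six.

\subsection{The hyperplane sections}
A general hyperplane section $Y$ of $\mathcal{B}$ is a smooth quartic surface. It meets the 40 planes in 40 distinct lines $\ell_1,\ldots,\ell_{40}$; this configuration also appears in \cite{L}. If $h$ is the hyperplane class of $Y$, the description of the planes gives $\sum\ell_k=10h$. The hyperplane corresponds to a quartic surface $X\subset\PP^3$ through the 40 base points.

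\begin{theorem}\label{thm:family}
For a general hyperplane, $X$ is a smooth quartic surface and $\varphi$ induces an isogeny $f:X\dra Y$ of degree six. It is branched along the 40 lines, and $\Mon(f)=\Sym_6$. The surfaces $Y$ have four moduli. For a very general hyperplane, $\rho(Y)=16$ and $f$ is not generated by classical isogenies.
\end{theorem}

\begin{proof}
By Bertini's theorem $Z=\varphi^{-1}(Y)$ is smooth and connected. It meets each exceptional plane in a line $e_k$. So $X$ is smooth, and $Z$ is the blow up of $X$ at the 40 base points. Since $K_Y$ is trivial, the ramification divisor of $Z\to Y$ is the unique effective canonical divisor $\sum e_k$. Each $e_k$ maps isomorphically onto $\ell_k$, and $Y$ is simply connected. Lemma \ref{lem:transp} gives $\Mon(f)=\Sym_6$.

We claim that a given K3 surface occurs as $Y$ for at most countably many general hyperplanes. There are countably many choices for $h$ and the lines $\ell_k$. For each choice there are finitely many covers $Z$ of degree six branched along these lines. The cover $Z$ determines its minimal model $X$ and the 40 points. It also determines the class $H|_Z$, since $4H|_Z=\varphi^*h+\sum e_k$. So the quartic $X$ with its 40 points is determined up to a projective transformation. A projective transformation which fixes each base point is diagonal, and then it is the identity. Hence only finitely many projective transformations preserve the set of base points, and the claim follows.

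By the Torelli theorem, the period map of this 4-dimensional family has countable fibers. Thus the family has four moduli, and $\rho(Y)\leq16$ for its very general member.

For the opposite inequality, let $v\in NS(Y)\otimes\R$ be orthogonal to $h$. Since $\sum\ell_k=10h$, the class $\varphi^*v+\sum(v\cdot\ell_k)e_k$ on $Z$ is orthogonal to $\varphi^*h$. By the Hodge index theorem its square is not positive, that is,
$$6v^2+\sum_k(v\cdot\ell_k)^2\leq0.$$
Add these inequalities over an orthogonal basis of $h^\perp$ with $v^2=-1$. The projection $\ell_k-h/4$ of $\ell_k$ to $h^\perp$ has square $-9/4$. We get $40\cdot 9/4\leq6(\rho(Y)-1)$, so $\rho(Y)\geq16$.

Finally, $\Mon(f)$ involves $\Alt_6$. If $\rho(Y)=16$, Lemma \ref{lem:generated} and Proposition \ref{prop:bound} show that $f$ is not generated by classical isogenies.
\end{proof}

\begin{thebibliography}{BHPV}

\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact complex surfaces}, second edition, Springer, 2004.

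\bibitem[BSV]{BSV} S. Boissi\`ere, A. Sarti, D. C. Veniani, \emph{On prime degree isogenies between K3 surfaces}, arXiv:1510.07465.

\bibitem[CG]{CG} C. Camere, A. Garbagnati, \emph{On certain isogenies between K3 surfaces}, arXiv:1905.08859.

\bibitem[Ch]{Ch} X. Chen, \emph{Self rational maps of K3 surfaces}, arXiv:1008.1619.

\bibitem[Co]{Co} A. B. Coble, \emph{Point sets and allied Cremona groups III}, Trans. Amer. Math. Soc. 18 (1917).

\bibitem[De]{De} T. Dedieu, \emph{Severi varieties and self rational maps of K3 surfaces}, arXiv:0704.3163.

\bibitem[Di]{Di} L. E. Dickson, \emph{Linear groups with an exposition of the Galois field theory}, Teubner, 1901.

\bibitem[F]{F} A. Fujiki, \emph{Finite automorphism groups of complex tori of dimension two}, Publ. Res. Inst. Math. Sci. 24 (1988).

\bibitem[GP]{GP} A. Garbagnati, M. Penegini, \emph{Triple covers of K3 surfaces}, arXiv:2109.07840.

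\bibitem[GS]{GS} A. Garbagnati, A. Sarti, \emph{Kummer surfaces and K3 surfaces with $(\Z/2\Z)^4$ symplectic action}, Rocky Mountain J. Math. 46 (2016).

\bibitem[GrS]{GrS} L. Gruson, S. V Sam, \emph{Alternating trilinear forms on a 9-dimensional space and degenerations of $(3,3)$-polarized Abelian surfaces}, arXiv:1301.5276.

\bibitem[Hun]{Hun} B. Hunt, \emph{The geometry of some special arithmetic quotients}, Lecture Notes in Math. 1637, Springer, 1996.

\bibitem[Huy]{Huy} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[I1]{I1} H. Inose, \emph{On certain Kummer surfaces which can be realized as non-singular quartic surfaces in $\PP^3$}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 23 (1976).

\bibitem[I2]{I2} H. Inose, \emph{Defining equations of singular K3 surfaces and a notion of isogeny}, Proceedings of the International Symposium on Algebraic Geometry (Kyoto, 1977), Kinokuniya, 1978, 495--502.

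\bibitem[KK]{KK} I. Karzhemanov, G. Konovalov, \emph{Rational maps and K3 surfaces}, arXiv:1910.06655.

\bibitem[L]{L} \emph{A note on regular line graphs on a smooth quartic surface}, arXiv:2612.22360.

\bibitem[Ma]{Ma} S. Ma, \emph{On K3 surfaces which dominate Kummer surfaces}, Proc. Amer. Math. Soc. 141 (2013), 131--137.

\bibitem[Mo]{Mo} D. R. Morrison, \emph{On K3 surfaces with large Picard number}, Invent. Math. 75 (1984).

\bibitem[N1]{N1} V. V. Nikulin, \emph{Finite automorphism groups of K\"ahler K3 surfaces}, Trans. Moscow Math. Soc. 38 (1980).

\bibitem[N2]{N2} V. V. Nikulin, \emph{On rational maps between K3 surfaces}, in: Constantin Carath\'eodory: an international tribute, World Scientific, 1991.

\bibitem[SI]{SI} T. Shioda, H. Inose, \emph{On singular K3 surfaces}, in: Complex analysis and algebraic geometry, Iwanami Shoten, 1977.

\bibitem[T]{T} W. P. Thurston, \emph{Shapes of polyhedra and triangulations of the sphere}, Geom. Topol. Monogr. 1 (1998), arXiv:math/9801088.

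\bibitem[W]{W} H. Wielandt, \emph{Finite permutation groups}, Academic Press, 1964.

\bibitem[X]{X} G. Xiao, \emph{Galois covers between K3 surfaces}, Ann. Inst. Fourier 46 (1996).

\end{thebibliography}

\end{document}
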